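\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\qed}{\unskip\nobreak\hfill$\Box$\medskip}
\newcommand{\wt}[1]{\|#1\|}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}

\begin{document}

\title{A staircase above Fajtlowicz's bound,\\ and the independence profile of odd cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Fajtlowicz's bound on the independence number. For every integer $k\ge1$, a graph with $n$ vertices, clique number $\omega$ and maximum degree $\Delta$ has an independent set of size at least
$$n\Big/\max\Big\{\frac{3k-1}{2k}\,\omega,\ \frac{3k+2}{4k+2}\,(\Delta+1)\Big\},$$
and neither coefficient can be lowered. The case $k=1$ is due to Hou and Wang.

As a consequence we determine, for all odd $r$ and all $\ell\ge r-1$, the minimum degree that forces an independent set of size $n/\ell$ in a $K_r$-free graph. This solves a problem of Hou and Wang for all cliques of odd order.
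\end{abstract}

\section{The independence profile problem}

The independence number, clique number, minimum degree and maximum degree of a graph are denoted by $\alpha,\omega,\delta$ and $\Delta$. For a vertex set $X$ we write $\alpha(X)$ for the independence number of the subgraph it induces, $N(X)$ for the set of vertices with a neighbor in $X$, and $N[X]:=X\cup N(X)$. The {\it join} of disjoint graphs is obtained by adding all edges between them. The {\it Andr\'asfai graph} $\Gamma_k$ has vertex set $\mathbb Z_{3k-1}$, and two vertices are adjacent if they differ by one of $k,\dots,2k-1$. It is triangle-free and $k$-regular, and $\alpha(\Gamma_k)=k$, see~\cite{And}.

Andr\'asfai, Erd\H os and S\'os~\cite{AES} found the minimum degree that forces a $K_r$-free graph to be $(r-1)$-colorable. If we ask for only one large independent set, we are led to the {\it independence profile} $\delta_\alpha(K_r,\ell)$. This is the infimum of those $d$ for which every $n$-vertex $K_r$-free graph $G$ with $\delta(G)>dn$ has $\alpha(G)\ge n/\ell$. Brandt conjectured in 2001 that $\delta_\alpha(K_r,r-1)=(5r-11)/(5r-5)$. After partial results by Brandt and by Lyle, this was recently proved by Hou and Wang~\cite{HW}, who asked for the values of $\delta_\alpha(K_r,\ell)$ when $\ell>r-1$.

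In the complement this is a question about $\alpha$, $\omega$ and $\Delta$. The classical result here is the inequality of Fajtlowicz~\cite{Faj},
\begin{equation}\label{faj}
\alpha\ge \frac{2n}{\omega+\Delta+1}.
\end{equation}
Hou and Wang showed that $\alpha\ge n/\max\{\omega,\,5(\Delta+1)/6\}$, which Cranston and Rabern~\cite{CR} had obtained for vertex-transitive graphs. These two bounds give the profile for odd $r$ when $\ell\ge 3(r-1)/2$ and when $\ell<5(r-1)/4$, respectively.

Our aim is to settle the range in between. There the answer is a staircase with infinitely many steps, one for each Andr\'asfai graph. For $r=3$ this staircase comes from the structure theorem of Brandt and Thomass\'e~\cite{BT}. Our task is to show that a larger forbidden clique allows nothing better than joins of triangle-free graphs.

\section{How large an independent set must be}

\begin{theorem}\label{main}
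For every integer $k\ge 1$ and every graph $H$ with $n\geq 1$ vertices,
$$\alpha(H)\ \ge\ n\Big/\max\Big\{\frac{3k-1}{2k}\,\omega(H),\ \frac{3k+2}{4k+2}\,(\Delta(H)+1)\Big\}.$$
\end{theorem}

\begin{coro}[The independence profile of odd cliques]\label{prof}
Let $r\ge3$ be odd and $\ell\ge r-1$. If $\ell<3(r-1)/2$, then
$$\delta_\alpha(K_r,\ell)=1-\frac{4k+2}{(3k+2)(r-1)},\qquad\mbox{where }\ k=\Big\lfloor\frac{r-1}{3(r-1)-2\ell}\Big\rfloor .$$
If $\ell\ge 3(r-1)/2$, then $\delta_\alpha(K_r,\ell)=1-\frac{2}{r-1}+\frac1\ell$. For even $r$ the same expressions are upper bounds.
\end{coro}

To see this, let $G$ be $K_r$-free with $\alpha(G)<n/\ell$, and let $H$ be its complement. Then $\alpha(H)\le r-1$, $\omega(H)<n/\ell$ and $\Delta(H)+1=n-\delta(G)$. In the first range $k$ is determined by
$$\frac{2(k+1)}{3k+2}<\frac{r-1}{\ell}\le\frac{2k}{3k-1}.$$
So the first term of the maximum in Theorem~\ref{main} is less than $n/(r-1)$, and the second must be at least $n/(r-1)$. This is the upper bound. For odd $r$ the join of $(r-1)/2$ copies of $\Gamma_{k+1}$ attains it, and has independence number $k+1<n/\ell$. In the second range the upper bound follows from (\ref{faj}). Brandt~\cite{Bra} showed that the ratios $d/m$ of the $m$-vertex, $d$-regular, triangle-free graphs with independence number $d$ are dense in $[0,1/3]$. Join $(r-1)/2$ copies of such a graph, and let $d/m$ tend to $(r-1)/(2\ell)$ from below. \qed

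The exact profile for even $r$ is not determined here. The complements of $\Gamma_k$ and $\Gamma_{k+1}$ show that neither coefficient in Theorem~\ref{main} can be lowered. With the best choice of $k$ the theorem improves (\ref{faj}) whenever $\omega/(\Delta+1)$ exceeds $1/2$ and is not of the form $j/(2j-1)$. At these exceptional ratios (\ref{faj}) is sharp.

The case $k=1$ is the theorem of Hou and Wang, and the frame of our proof is theirs. They take a minimal counterexample, derive inequality (\ref{eta}) below, and set aside large cliques one at a time using independent transversals, building on King~\cite{King}. For $k\ge2$ the cliques are too small for this. We set aside large sets of independence number two instead, and find them by a discharging version of Fajtlowicz's count of private neighbors. We use two known theorems.

\medskip\noindent
{\bf (BT)} (Brandt and Thomass\'e~\cite{BT}, see also~\cite{LPR1,LPR2}.) Every maximal triangle-free graph with $\delta>n/3$ is a blow-up of an Andr\'asfai graph or a Vega graph. Each of these graphs has, for some integer $j\ge1$, positive vertex weights with sum $3j-1$ such that every neighborhood has weight $j$.

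\medskip\noindent
{\bf (H)} (Haxell~\cite{Hax1,Hax2}.) Let the vertices of a graph be partitioned into independent classes, and suppose that no independent set meets every class. Then for some $s\ge0$ there are $s+1$ classes, and at most $2s$ vertices in their union, such that every vertex of this union is adjacent to one of these vertices. (An empty class gives $s=0$.)

\section{How to set aside the dense pieces}

We begin the proof of Theorem~\ref{main}. Fix $k\ge2$ and a real number $a$ larger than the maximum in the theorem. It suffices to prove $\alpha(H)>n/a$. Put
$$b:=\frac{3k+2}{2},\quad \gamma:=\frac1{3k-1},\quad \theta:=k+1+\gamma,\quad \kappa:=(k+1)\gamma,\quad \beta:=k-\kappa-\gamma .$$
Note that $\kappa\le 3/5$, $\kappa+\gamma\le4/5$ and $\beta\ge1+\gamma$. For $k=2$ we have $\gamma=0.2$, $\kappa=0.6$ and $\beta=1.2$.

Give every vertex the weight $b/a$, and write $\wt X$ for the weight of a set $X$. As usual, $|X|$ is its cardinality. Then
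\begin{equation}\label{hyp}
\mbox{every clique has weight}<\theta,\qquad \wt{N[v]}<2k+1\ \mbox{ for all } v .
\end{equation}
We have to deduce $\wt{V}<b\,\alpha(H)$ from (\ref{hyp}), where $V:=V(H)$. Let $H$ be a nonempty counterexample with the fewest vertices.

If $F\neq\emptyset$ is independent, then $\alpha(V\setminus N[F])\le\alpha(H)-|F|$. By minimality $\wt{V\setminus N[F]}\le b(\alpha(H)-|F|)$, so $\wt{N[F]}\ge b|F|$. Hence
\begin{equation}\label{eta}
\eta(F):=\sum_{z\in F}\wt{N[z]}-\wt{N[F]}<\frac k2\,|F| .
\end{equation}
In particular, the common neighbors of two nonadjacent vertices have weight less than $k$.

\begin{lemma}\label{two}
If $\alpha(P)\le2$, then $\wt P<2b$.
\end{lemma}

\pf Suppose $\wt P\ge 3k+2$, and extend the complement of $H[P]$ to a maximal triangle-free graph $G$. By (\ref{hyp}), $\delta(G)>(k+1)|P|/(3k+2)$. Pick one vertex from each class of the blow-up given by (BT), and average their degrees using the weights in (BT). The average is $j|P|/(3j-1)$, so $j\le k$. Thus some neighborhood in $G$ has at least $k|P|/(3k-1)$ vertices. It is a clique of $H$ of weight at least $k(3k+2)/(3k-1)=\theta$, a contradiction. \qed

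Choose a partition $V=P_1\cup\dots\cup P_t\cup R$, sets $Z_i\subseteq P_i$, and an independent set $J\subseteq R$ with $|J|=\alpha(H)-2t$, such that for every $i$
\begin{itemize}
\item $\wt{Z_i}\ge2\theta+\beta$, and there is no edge between $Z_i$ and $J$;
\item $\alpha(P_i)=2$, and $\alpha(P_i\cup\{z\})=3$ for all $z\in R$.
\end{itemize}
This is possible with $t=0$, and we take $t$ as large as possible. Call a nonempty independent set $F\subseteq R$ {\it admissible} if $|F|\le3$, or if $|F|=4$ and the common neighbors of some two of its vertices have weight at least $k/2$.

\begin{lemma}\label{ext}
For every admissible $F$ there are pairs $T_i\subseteq Z_i$ such that $F\cup T_1\cup\dots\cup T_t$ is independent.
\end{lemma}

\pf The non-neighbors in $P_i$ of a vertex of $P_i$ form a clique. So the neighbors outside $Z_i$ of a vertex of $Z_i$ have weight less than $2k+1-(\theta+\beta)=\kappa$. Also, a nonadjacent pair $T\subseteq P_i$ satisfies $P_i\subseteq N[T]$ and $\eta(T)>\wt{P_i}-2\theta\ge\beta$.

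For a nonempty index set $S$ let $Z_S:=\bigcup_{i\in S}Z_i$. Suppose that $F'\subseteq R$ and pairs $T_i\subseteq P_i$ $(i\in S)$ together form an independent set. Its value of $\eta$ is at least $\eta(F')+\beta|S|+\wt{N(F')\cap Z_S}$. Since $k-\beta\le4/5$, inequality (\ref{eta}) gives
\begin{equation}\label{load}
\wt{N(F')\cap Z_S}<\frac k2|F'|-\eta(F')+\frac45|S| .
\end{equation}

We use induction on $m:=|F|$. If $m=1$, then $\alpha(P_i\cup F)=3$, so (\ref{load}) applies to $F$ and each single index $i$. If $m\ge2$, it applies to every $S$ and all $(m-1)$-subsets $F'$ of $F$. Each vertex of $N(F)$ lies in at least $m-1$ of the sets $N(F')$, and for $m=4$ two of these subsets have $\eta(F')\ge k/2$. So for $m=1,2,3,4$ the weight $\wt{N(F)\cap Z_S}$ is less than
$$\Big(\frac k2+\frac45\Big)|S|,\qquad k+\frac85|S|,\qquad \frac{3k}2+\frac65|S|,\qquad \frac{5k}3+\frac{16}{15}|S|,$$
respectively. Since $k\ge2$, $\kappa\le 3/5$ and $\theta+\beta\ge 2k+2/5$, in each case
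\begin{equation}\label{hall}
\wt{N(F)\cap Z_S}+4\kappa(|S|-1)<(\theta+\beta)|S| .
\end{equation}

Form an auxiliary graph whose $i$th class consists of the nonadjacent pairs in $Z_i\setminus N(F)$. Two pairs from different classes are joined if $H$ has an edge between them. If the lemma fails, (H) gives an index set $S$ and at most $2(|S|-1)$ dominating pairs. For $i\in S$ delete from $Z_i$ the set $N(F)$ and the neighbors of the dominating pairs of the other classes. What remains is a clique, so we have deleted weight more than $\theta+\beta$ from each $Z_i$. This contradicts (\ref{hall}). \qed

The set $F\cup(J\setminus N[F])\cup T_1\cup\dots\cup T_t$ is independent, so
\begin{equation}\label{exch}
|N[F]\cap J|\ge|F|\qquad\mbox{for every admissible }F .
\end{equation}
For distinct $v,w\in J$ define
$$C_v:=\{z\in R: N[z]\cap J=\{v\}\},\qquad Q_{vw}:=\{z\in R: N[z]\cap J=\{v,w\}\},$$
and $Z_{vw}:=C_v\cup C_w\cup Q_{vw}$. By (\ref{exch}) we have $R\subseteq N[J]$, every $C_v$ is a clique, and $\alpha(Z_{vw})=2$. Moreover
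\begin{equation}\label{nopiece}
\wt{Z_{vw}}<2\theta+\beta .
\end{equation}
Otherwise we could put $Z_{t+1}:=Z_{vw}$, extend it to a maximal set $P_{t+1}\subseteq R$ with $\alpha(P_{t+1})=2$, and remove $v,w$ from $J$. This would increase $t$.

If $J=\emptyset$ then $R=\emptyset$, and Lemma~\ref{two} gives $\wt V<b\,\alpha(H)$. So $J\ne\emptyset$, and Lemma~\ref{two} gives $\wt R\ge b|J|$. In the next section we show that $\wt R<b|J|$.

\section{An application of discharging}

Call $v\in J$ {\it large} if $\wt{C_v}\ge k$, and {\it small} otherwise. Let $q\in Q_{vw}$. If one of $v,w$ is small, or if $q$ is adjacent to all of its clique, we choose one such vertex as the {\it owner} of $q$. Otherwise $q$ is a {\it $vw$-bridge}. Thus the ends of a bridge are large, and it has a non-neighbor in both cliques. Let $\tau_{vw}$ be the total weight of the $vw$-bridges, and call $vw$ a {\it link} if $\tau_{vw}>0$. By (\ref{eta}),
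\begin{equation}\label{bridge}
\wt{N(q)\cap C_w}<k\qquad\mbox{for every $vw$-bridge }q .
\end{equation}

Let $v$ be large, and let $W_v$ be the set of vertices it owns. By (\ref{eta}) the set $C_v\cup W_v$ is a clique. Put
$$h_v:=\theta-\wt{C_v},\qquad y_v:=h_v-\wt{W_v},\qquad p_v:=h_v/(1+\gamma).$$
Then $0<y_v\le h_v\le1+\gamma$. For $\tau\ge0$ define
$$f_v(\tau):=\min\{p_v\tau,\,h_v\},\qquad g_v(\tau):=\tau-f_v(\tau).$$
The function $g_v$ is superadditive. It equals $\tau-h_v$ for $\tau\ge1+\gamma$, and it is at most $1+\gamma-h_v$ for $\tau\le1+\gamma$. Finally, summing over the links $vw$, let
\begin{gather*}
\tau_v:=\sum_w\tau_{vw},\qquad A_v:=\sum_w g_w(\tau_{vw}),\qquad L_v:=\sum_w f_v(\tau_{vw}),\\
\mu_v:=kh_v+y_v-L_v,\qquad E_v:=A_v-\beta-y_v-\mu_v .
\end{gather*}
Now $\wt{N[v]}<2k+1$ gives $\tau_v<k-\gamma+y_v=\beta+\kappa+y_v$. Using also $L_v\le p_v\tau_v$, we get
\begin{equation}\label{mu}
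\mu_v\ge(1-p_v)y_v+p_v\kappa,\qquad E_v+\mu_v+\sum_wf_w(\tau_{vw})<\kappa .
\end{equation}

We distribute the weight of $R$ among the vertices of $J$. Let $\rho:=1/(2k+2)$. Each $v$ receives $C_v$. A vertex with three or more neighbors in $J$ is shared equally, so each of them gets a fraction at most $1/3\le k\rho$. An owned vertex of $Q_{vw}$ gives the fraction $(k+2)\rho$ to its owner and $k\rho$ to the other one of $v,w$. From the $vw$-bridges $v$ receives $\rho\,(k\tau_{vw}+g_w(\tau_{vw})+f_v(\tau_{vw}))$, and $w$ receives the symmetric amount. These two amounts add up to $\tau_{vw}$.

A small vertex receives less than $k+(k+2)\rho(k+1)=b$. A large vertex $v$ receives less than
$$\wt{C_v}+k\rho\,(2k+1-\wt{C_v})+\rho\,(2\wt{W_v}+A_v+L_v)=b+\rho E_v .$$
So it remains to prove that
\begin{equation}\label{goal}
\sum_{v\ {\rm large}}E_v\le0 .
\end{equation}

Call $v$ {\it heavy} if $E_v>0$. By (\ref{mu}) a heavy vertex has $y_v\le\mu_v<\kappa$, and therefore $A_v>\beta+2y_v$. Choose one of its links $vw$ with $g_w(\tau_{vw})$ maximal, and call its other links {\it minor} for $v$. A heavy vertex will pass on its surplus along its minor links. The next two lemmas show that there is room at the other end.

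\begin{lemma}\label{cover}
Let $T\subseteq R$ be independent and $B:=N[T]\cap J$. Suppose that $|T|=|B|=1$, or that $|T|=|B|=2$ and $\eta(T)\ge k/2$. Let $w\notin B$ be large, and let $U$ be the set of bridges between $B$ and $w$. Then $\wt{N(T)\cap(C_w\cup U)}\ge g_w(\wt U)$.
\end{lemma}

\pf The set $K:=(C_w\cup U)\setminus N(T)$ is a clique. Indeed, two nonadjacent vertices of $K$ together with $T$ would violate (\ref{exch}). So the weight in question exceeds $\wt U-h_w$. If $K$ contains no bridge, this weight is at least $\wt U$. If $K$ contains a bridge, then by (\ref{bridge}) it exceeds $\wt{C_w}-k=1+\gamma-h_w$. In both cases it is at least $g_w(\wt U)$. \qed

\begin{lemma}\label{link}
Let $v$ be heavy and let $vx$ be minor for $v$. Write $\tau:=\tau_{vx}$, $g:=g_x(\tau)$ and $f:=f_v(\tau)$. Then
\begin{align}
E_v+\mu_v&<g+h_x-(1-k\gamma),\label{one}\\
2E_v+2\mu_v+f+A_x&<2g+h_x+y_x-(k-1)\gamma,\label{pent}\\
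E_v+E_x&<0.\label{sum}
\end{align}
\end{lemma}

\pf Take a $vx$-bridge $q$ and non-neighbors $u\in C_v$ and $u'\in C_x$ of $q$. Since $\alpha(Z_{vx})=2$, the sets $C_v\setminus N(q)$ and $C_x\setminus N(q)$ are completely joined. Put
$$m_v:=\wt{N(q)\cap C_v},\quad m_x:=\wt{N(q)\cap C_x},\quad O_v:=A_v-g,\quad O_x:=A_x-(\tau-f).$$
The set $N[u]$ contains $C_v$, $W_v$ and $C_x\setminus N(q)$. By Lemma~\ref{cover}, applied to $T=\{u\}$ and all large $w\neq v,x$, it contains further weight at least $O_v$. The same holds for $u'$ with $v$ and $x$ interchanged. So (\ref{hyp}) gives
\begin{equation}\label{m}
m_x>1+2\gamma-h_x-y_v+O_v,\qquad m_v>1+2\gamma-h_v-y_x+O_x .
\end{equation}
As $m_x<k$ and $O_v=E_v+\beta+y_v+\mu_v-g$, this proves (\ref{one}).

We claim that
\begin{equation}\label{minor}
A_v-2g\ge2\max\{0,\,h_x-\kappa\}.
\end{equation}
The left side is nonnegative because the link is minor. If $h_x>\kappa$, then $f_x(\tau)<\kappa<h_x$ by (\ref{mu}), so $\tau<1+\gamma$ and $g\le1+\gamma-h_x$. The claim follows from $A_v>\beta$ and $\beta-2(1+\gamma-\kappa)=(k-2)(1+\gamma)\ge0$.

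By (\ref{minor}) we have $O_v\ge\beta/2+y_v+h_x-\kappa$. So (\ref{m}) yields $m_x>1+2\gamma+\beta/2-\kappa>k/2$, and Lemma~\ref{cover} applies to $T=\{q,u'\}$.

Now add up the weights of $N[q]$, $N[u]$ and $N[u']$.
\begin{itemize}
\item The vertices of $C_v\cup C_x$ are counted at least twice, and the $vx$-bridges at least once.
\item Each $z\in W_v$ is counted at least twice. It is adjacent to $u$. If it were adjacent to neither $q$ nor $u'$, then $\eta(\{z,q,u'\})\ge\wt{C_v}+m_x>3k/2$, against (\ref{eta}).
\item Each vertex of $W_x$ is adjacent to $u'$. If $m_v\ge k/2$, it is counted at least twice, by the same argument.
\item The cliques $C_w$ of the other large vertices, and the bridges joining them to $v$ or $x$, contribute at least $O_v$ to $N[u]$. They contribute at least $\sum_wg_w(\tau_{vw}+\tau_{xw})\ge O_v+O_x$ to $N[q]\cup N[u']$.
\end{itemize}
The total is less than $3(2k+1)=4\theta+2\beta-(k-1)\gamma$, so
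$$\tau+2O_v+O_x<2\beta-(k-1)\gamma+2y_v+h_x+y_x .$$
This is (\ref{pent}). If $m_v\ge k/2$, we may replace $h_x+y_x$ by $2y_x$. In that case, as $\mu_v\ge y_v$,
$$E_v+E_x=E_v+A_x-\beta-y_x-\mu_x<2g-A_v+(y_x-\mu_x).$$
By (\ref{mu}) we have $y_x-\mu_x\le p_x(y_x-\kappa)\le\max\{0,h_x-\kappa\}$, so (\ref{sum}) follows from (\ref{minor}).

Suppose that $m_v<k/2$. Then (\ref{m}) gives $E_x<\tau-f+h_v+k/2-1-2\gamma-\beta$, while $E_v<\kappa-\mu_v-f_x(\tau)$ by (\ref{mu}). Adding these,
$$E_v+E_x<(g-f+h_v-\mu_v)-k/2-(k-2)\gamma .$$
Note that $g-y_v\le\tau_v/2-y_v<k/2$. If $f=h_v$, the bracket is at most $g-y_v$. Otherwise $f=p_v\tau\ge p_vg$, and by (\ref{mu}) the bracket is at most $(1-p_v)(g-y_v)+p_v(1+\gamma-\kappa)$. In both cases it is less than $k/2$. \qed

\noindent
{\bf Proof of (\ref{goal}).}\quad
First we split the surplus of a heavy vertex $v$. Let $vw$ be its chosen link. By (\ref{nopiece}) we have $\tau_{vw}<\beta+h_v+h_w$, and since $\beta\ge1+\gamma$ this gives $g_w(\tau_{vw})\le\beta+h_v$. Let $M$, $\bar g$ and $\bar f$ be the sums of $\tau_{vx}$, $g_x(\tau_{vx})$ and $f_v(\tau_{vx})$ over the minor links. We have $L_v\le h_v+\bar f$. This and (\ref{mu}) give
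$$E_v\le\bar g+\bar f-(k-2)h_v,\qquad E_v<\bar g+\kappa-\mu_v-M .$$
Call $v$ {\it exceptional} if $E_v>\bar g$. Then $M<\kappa-\mu_v$, so $(k-2)h_v<\bar f=p_vM<h_v$, which forces $k=2$. Furthermore $\mu_v\ge h_v-p_vM>p_v(0.6+\mu_v)$. So on each minor link of an exceptional vertex
\begin{equation}\label{exc}
f_v(\tau_{vx})<\frac{\mu_v}{0.6}\,g_v(\tau_{vx}).
\end{equation}
In all cases $E_v$ can be written as a sum of nonnegative {\it demands}, one on each minor link $vx$. The demand is at most $g_x(\tau_{vx})$ if $v$ is not exceptional, and at most $g_x(\tau_{vx})+f_v(\tau_{vx})$ if it is.

Fix a vertex $x$ for which the links $v_1x,\dots,v_sx$ $(s\ge1)$ are minor for heavy vertices $v_1,\dots,v_s$, with no others. Let $d_i$ be their demands. We show that
$$\Sigma:=E_x+d_1+\dots+d_s<0 .$$
This implies that $x$ is not heavy, and summing over all such $x$ gives (\ref{goal}).

For $s=1$ use (\ref{sum}). Let $s\ge2$. We drop the index $x$ from $A,L,h,y,\mu$, write $i$ for the index $v_i$, and put $\tau_i:=\tau_{v_ix}$, $g_i:=g_x(\tau_i)$, $f_i:=f_{v_i}(\tau_i)$. Then $d_i\le E_i$ and $\sum_i(\tau_i-f_i)\le A$. With $Y:=A-h-y+(k-1)\gamma$, inequality (\ref{pent}) reads
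\begin{equation}\label{Ei}
E_i<g_i-\mu_i-f_i/2-Y/2 .
\end{equation}

\medskip\noindent
{\it Case 1: $(k-1)h\ge2\gamma$.}\quad
We have $E_x=A+L-2y-kh-\beta$ and $L+\sum_ig_i\le\tau_x<\beta+\kappa+y$. Hence
$$E_x+\sum_ig_i<Y+2\gamma-(k-1)h\le Y .$$
If $Y\ge0$, then $\sum d_i<\sum g_i-Y$ by (\ref{Ei}) and $s\ge2$, so $\Sigma<0$. If $Y<0$ and no $v_i$ is exceptional, then $\sum d_i\le\sum g_i$, and again $\Sigma<0$.

Otherwise $k=2$. Let $\nu$ be the largest $\mu_i$ among the exceptional $v_i$. These have $E_i>g_i$, so (\ref{Ei}) gives $Y<-2\nu$, and thus $A<2h-0.2-2\nu$. By (\ref{exc}) we have $\sum d_i\le\sum g_i+\nu A/0.6$. Therefore
$$\Sigma<-2\nu+0.4-h+\frac{\nu}{0.6}\,(2h-0.2-2\nu).$$
The right side is linear in $h\in[0.4,\,1.2]$. At $h=0.4$ it is at most $-\nu$, and at $h=1.2$ it equals $-0.8+\nu(1-2\nu)/0.6<0$.

\medskip\noindent
{\it Case 2: $(k-1)h<2\gamma$.}\quad
Now $y\le h<2\gamma\le\min\{\kappa,\,1-k\gamma\}$, so $\mu\ge y$. Put $Y_0:=A-h-y+\gamma$.

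Suppose that $Y_0<0$. By (\ref{one}) and (\ref{mu}) we have $E_i+\mu_i<\min\{\tau_i,\kappa\}$ and $\mu_i\ge p_i\kappa$. So $E_i<(1-p_i)\tau_i\le\tau_i-f_i$, and $\sum d_i\le A$. It follows that
$$\Sigma\le2A-\beta-2y<2h-2\gamma-\beta<0 .$$

Suppose that $Y_0\ge0$. Since $f_i/2-\mu_i\le h_i/2-p_i\kappa\le(k-2)\gamma/2$, inequality (\ref{Ei}) gives $E_i<g_i-f_i-Y_0/2$. Let $X:=\sum_i(g_i-f_i)$, and note that $X\le A-\sum_if_x(\tau_i)$. From $0<\sum E_i<X-Y_0$ we obtain
\begin{equation}\label{last}
\Sigma<X+h-\mu-\gamma-\beta,\qquad \sum_if_x(\tau_i)<2h-\gamma .
\end{equation}
If $k\ge3$, then $h<\gamma$, so $\sum f_x(\tau_i)<h$. Thus $X\le\sum\tau_i<1+\gamma\le\beta$, and $\Sigma<0$.

If $k=2$, then $g_i-f_i\le(1.2-h)f_x(\tau_i)/h$ for every $i$. For $\tau_i\le1.2$ the right side equals $g_i$. For $\tau_i>1.2$ we have $f_x(\tau_i)=h$ and $f_i=h_i$, and since the link is minor, $2g_i\le A_i<1.8+y_i-h$. So $g_i-f_i<0.9-h/2<1.2-h$. As $\mu\ge p_x\kappa=h/2$, we conclude from (\ref{last}) that
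$$\Sigma<(1.2-h)\Big(2-\frac{0.2}h\Big)+\frac h2-1.4=1.2-1.5h-\frac{0.24}{h}\le0,$$
by the inequality of arithmetic and geometric means.

This proves (\ref{goal}). Hence $\wt R<b|J|$, and this contradiction completes the proof of Theorem~\ref{main}. \qed

\end{document}
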